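\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\Ext{\mathrm{Ext}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\cs{\mathrm{cs}}
\def\ord{\mathrm{ord}}
\def\Ch{\mathbf{Ch}}
\def\g{\mathfrak{g}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\LL{\mathfrak{L}}
\def\FFF{\mathfrak{F}}
\def\GGG{\mathfrak{G}}
\def\YY{\mathfrak{Y}}
\def\H{\mathsf{H}}
\def\sk{\vspace{1mm}}

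\title{Formality of prefactorization algebras and gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study when the observables of a field theory that need not be
topological are determined by their cohomology. For translation invariant free
BV theories on $\bbR^m$ we give a complete answer: The prefactorization algebra
of quantum observables is formal if and only if the cohomology modules of the
symbol complex have projective dimension at most one, if and only if the first
$m-1$ universal Massey products vanish. For Lagrangian theories this means that
gauge transformations act freely. Beyond free theories, we prove that classical
Yang-Mills theory with semisimple gauge algebra is formal on convex sets exactly
when $m\leq 3$, and that for $m\geq 4$ no perturbative quantization of it, with
or without matter, is formal over $\bbC[[\hbar]]$. The obstruction is the
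instanton density.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
In the framework of Costello and Gwilliam \cite{CG1,CG2}, the observables of a
quantum field theory on a manifold $M$ form a prefactorization algebra $\FFF$.
This consists of cochain complexes $\FFF(U)$, for suitable opens $U\subseteq M$,
and of products for observables with disjoint supports. The complexes are
produced by the BV formalism and they matter only up to quasi-isomorphism. It is
therefore a basic question whether they can be discarded once their cohomology
$\H\FFF$ and its products are known. If they can, i.e.\ if $\FFF$ is connected
to $\H\FFF$ by a zig-zag of quasi-isomorphisms of prefactorization algebras,
then $\FFF$ is called \textit{formal}. Otherwise $\H\FFF$ carries higher
operations that no choice of auxiliary fields can remove. These are measured by
the universal Massey products \cite{Dimitrova,Muro}, see also \cite{Emprin}.
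\sk

The study of this question was initiated by Bruinsma, Schenkel and Vicedo
\cite{BSV}. They extracted a Poisson bracket from the first-order Massey product
of a locally constant prefactorization algebra on $\bbR^2$, and used it to prove
non-formality of factorization envelopes and of compactified linear Chern-Simons
theory. Recently, Emprin and Takeda \cite{ET} constructed the corresponding
bracket on $\bbR^m$ and decided formality for the topological factorization
envelopes of Lie algebras and for free theories of BF and Chern-Simons type. The
non-formality results of both papers rely on local constancy, so they are
limited to topological theories. They do not apply to Maxwell theory, linearized
gravity, holomorphic theories or Yang-Mills theory.
\sk

The goal of this paper is to answer the formality question without assuming
local constancy. There are two main results.
\begin{itemize}
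\item A translation invariant free BV theory on $\bbR^m$ is given by a self-dual
complex $K$ of free modules over $\bbC[\partial_1,\dots,\partial_m]$ with
torsion cohomology. Its quantum observables are formal \textit{if and only if}
every module $\H^iK$ has projective dimension at most one
(Theorem \ref{theo:classification}). No ellipticity or hyperbolicity is assumed.
For the BV complex of a Lagrangian, the condition says that there is no
cohomology in positive ghost number (Corollary \ref{cor:Lagrangian}). Hence such
a theory is formal only when this is forced by degrees.

\item Classical Yang-Mills theory with a semisimple gauge algebra, in any
signature, is formal on the convex opens of $\bbR^m$ \textit{if and only if}
$m\leq 3$. For $m\geq 4$, the non-formality persists on disks, after coupling to
matter, and in \textit{every} perturbative quantization
(Theorem \ref{theo:YM}).
\end{itemize}

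Our main tool is the observation that vanishing of Massey products implies a
form of additivity: An observable that is glued from small opens up to coherent
homotopy must act in the same way as a plain sum of cocycles from these opens.
The chains of inclusions which we use for this purpose generalize the loop of
disks in \cite{BSV} and the linking spheres in \cite{ET}, but in our case they
carry non-constant coefficients. Several ideas from physics stand behind our
arguments. The link between gauge fields and failures of additivity was
developed for operator algebras in \cite{CHMP}, and it is related to the local
cohomology of Roberts \cite{Roberts}. For higher-form symmetries in the language
of factorization algebras, see \cite{Gwilliam}. The conserved charges of
reducibility parameters and the descent equations are classical topics of local
BRST cohomology \cite{BBH}.
\sk

The paper is organized as follows. Section \ref{sec:prelim} collects background
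on minimal models and on differential operators with constant coefficients. In
Section \ref{sec:criterion} we prove the additivity criterion, and we illustrate
it with holomorphic-topological factorization envelopes.
\sk

Section \ref{sec:free} treats free theories. We first show that a non-trivial
reducibility parameter obstructs formality of a Lagrangian theory on an
arbitrary manifold. We then prove the classification on $\bbR^m$ and compute the
order of the first non-vanishing Massey product in examples. It is $p$ for
$p$-form Maxwell theory and $1$ for linearized gravity in $m\geq 4$ dimensions.
In particular, the first-order class of \cite{BSV} is non-zero for
electromagnetism in every dimension $m\geq 2$.
\sk

Section \ref{sec:YM} is devoted to Yang-Mills theory. Its analytic core is a
proof that the integral of the instanton density over a $4$-ball, although it is
a boundary term, is not even on-shell a sum of gauge invariant observables
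localized in small balls along the boundary. Our quantum statement concerns
formality over $\bbC[[\hbar]]$. We do not decide what happens after inverting
$\hbar$, nor do we treat the quantum theory for $m\leq 3$.


\section{\label{sec:prelim}Background}

\subsection{Prefactorization algebras and minimal models}
We work in the category $\Ch$ of cochain complexes over $\bbC$ with the
algebraic tensor product. Let $M$ be a manifold of dimension $m\geq 1$ and let
$\UU$ be a basis of non-empty opens. The $\UU$-colored operad $\PP=\PP_\UU$ is
spanned by one operation $\iota^U_{(U_1,\dots,U_n)}$ for each tuple of $n\geq 0$
pairwise disjoint opens $U_i\subseteq U$ in $\UU$. A \textit{prefactorization
algebra} is a $\PP$-algebra in $\Ch$. Its unary operations define a
\textit{precosheaf}, i.e.\ a functor from the poset $\UU$ to $\Ch$.
\sk

For $M=\bbR^m$ we fix an arbitrary norm, and by a \textit{ball} we mean an open
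ball for this norm. In this case we always assume that $\UU$ contains $\bbR^m$
and all balls. Examples are given by all disks, as in \cite{BSV,ET}, by all
convex opens, and by all non-empty opens. Unless a choice is specified, our
statements hold for every such $\UU$.
\sk

We recall the following from \cite[Chapters 10 and 11]{LV} and
\cite[Section 2]{BSV}. The bar construction $\mathsf{B}\PP$ is spanned by trees
whose vertices carry non-identity operations. A $\PP_\infty$-algebra structure
$\alpha$ on $A\in\Ch^{\UU}$ has components $\alpha^{(n)}$, which assign to each
tree with $n\geq 1$ vertices an operation of degree $1-n$. It is encoded by a
differential on $\mathsf{B}\PP\circ A$ with three kinds of terms: the
differential of $A$, contraction of an inner edge, and evaluation by $\alpha$ of
everything on the leaf side of an edge (possibly the root edge). An
$\infty$-morphism $\zeta:A\rightsquigarrow A'$ is a morphism of these
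dg-coalgebras. It acts by cutting a tree, in all possible ways, into a root part
and the subtrees grafted onto it, and applying the components $\zeta^{(n)}$,
$n\geq 0$, to the latter.
\sk

A \textit{minimal model} of a prefactorization algebra $\FFF$ is a
$\PP_\infty$-algebra structure $\beta$ on $\H\FFF$, with zero differential,
together with an $\infty$-morphism $\zeta:(\H\FFF,\beta)\rightsquigarrow\FFF$
such that $\zeta^{(0)}$ induces the identity on cohomology. Minimal models exist
by homotopy transfer. The algebra $\FFF$ is formal if and only if it has a
minimal model with $\beta^{(n)}=0$ for all $n\geq 2$.
\begin{defi}
The \textit{Massey order} $\ord(\FFF)$ is the least $r\geq 1$ for which $\FFF$
has no minimal model with $\beta^{(2)}=\cdots=\beta^{(r+1)}=0$. We set
$\ord(\FFF)=\infty$ if there is no such $r$.
\end{defi}

If $\ord(\FFF)=r$ is finite, then $\FFF$ is not formal. Moreover, for a minimal
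model with $\beta^{(n)}=0$ for $2\leq n\leq r$, the class $[\beta^{(r+1)}]$ in
operadic Gamma-cohomology is non-zero, since a coboundary could be removed by an
$\infty$-isomorphism \cite{Dimitrova}. This class is the universal Massey
product of order $r$. For $r=1$ it is the class studied in \cite{BSV}.
\begin{lem}\label{lem:degrees}
If $\H\FFF$ is concentrated in degrees divisible by $p\geq 1$, then
$\ord(\FFF)\geq p$. If $\H\FFF$ is concentrated in degree $0$, then $\FFF$ is
formal.
\end{lem}
\begin{proof}
The operations $\beta^{(n)}$ have degree $1-n$.
\end{proof}

\subsection{Differential operators with constant coefficients}
We write $R:=\bbC[\partial_1,\dots,\partial_m]$ and denote by
$r\mapsto\overline{r}$ the $\bbC$-linear involution
$\partial_j\mapsto-\partial_j$. By Fourier transformation, every non-zero
$r\in R$ acts injectively on $C^\infty_\cc(\bbR^m)$. We use the following
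classical form of the fundamental principle, see
\cite{Malgrange,Palamodov}.
\begin{theo}[Ehrenpreis, Malgrange, Palamodov]\label{theo:flat}
For every convex open $U\subseteq\bbR^m$, the $R$-modules $C^\infty_\cc(U)$ of
test functions and $\mathcal{E}'(U)$ of compactly supported distributions are
flat.
\end{theo}


\section{\label{sec:criterion}A criterion for non-formality}

\subsection{Chains of small opens}
Let $\GGG$ be a precosheaf and $I\subseteq\UU$ a subset. The normalized chains
of the poset $I$ with coefficients in $\GGG$ are
\begin{flalign}
C_p(I;\GGG)\,:=\,\bigoplus_{U_0\subsetneq\cdots\subsetneq U_p\text{ in }I}\GGG(U_0)\quad.
\end{flalign}
The boundary map is the alternating sum over deleting one $U_i$, where deleting
$U_0$ involves the map $\GGG(U_0)\to\GGG(U_1)$. We denote by $N(\GGG)$ the
direct sum total complex, with $C_p(I;\GGG^q)$ in degree $q-p$, and by
$N_{\leq p}(\GGG)$ the subcomplex formed by $C_0,\dots,C_p$. This filtration has
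a spectral sequence
\begin{flalign}\label{eqn:ss}
E^2_{p,q}\,=\,\H_p(I;\H^q\GGG)\quad,\qquad
d_k\,:\,E^k_{p,q}\longrightarrow E^k_{p-k,\,q-k+1}\quad.
\end{flalign}
A cocycle in $N_{\leq p}(\GGG)$ has a \textit{leading term} in $\H_p(I;\H\GGG)$,
and a class is such a leading term if and only if it survives $d_2,\dots,d_p$. A
quasi-isomorphism of precosheaves induces a quasi-isomorphism on each
$N_{\leq p}$. If all members of $I$ lie in $W\in\UU$, there is a cochain map
$\epsilon:N(\GGG)\to\GGG(W)$, given by the sum of the extension maps on $C_0$
and by zero on $C_p$ for $p>0$.
\begin{lem}\label{lem:partition}
Let $I$ be a basis for the topology of an open subset $\Omega\subseteq M$, and
let $\GGG(U)$ be the space of compactly supported smooth sections of a vector
bundle. Then $C_\bullet(I;\GGG)$ is a resolution of $\GGG(\Omega)$.
Consequently, if $\LL$ is a bounded complex of such precosheaves with top degree
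$n$, then every cocycle of degree $j$ in $\LL(\Omega)$ is of the form
$\epsilon(x)$ for a cocycle $x\in N_{\leq n-j}(\LL)$.
\end{lem}
\begin{proof}
Surjectivity of $C_0(I;\GGG)\to\GGG(\Omega)$ follows from a partition of unity.
Let $z=(z_\sigma)$ be a cycle of the augmented complex, indexed by finitely many
chains $\sigma$. Each point $y$ in the union of the supports has a neighborhood
$B\in I$ that is properly contained in the first open of $\sigma$ whenever
$y\in\mathrm{supp}\,z_\sigma$, and that is disjoint from all other supports.
Choose finitely many such $B_k$ and functions $\rho_k\in C^\infty_\cc(B_k)$
whose sum is $1$ on the supports. Then $\rho_kz$ is a cycle, and it is the
boundary of the chain obtained by placing $B_k$ in front of each $\sigma$ with
$\rho_kz_\sigma\neq 0$. This proves exactness.

It follows that $\epsilon:N(\LL)\to\LL(\Omega)$ is a surjective
quasi-isomorphism, hence it is surjective on cocycles. Every element of degree
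$j$ in $N(\LL)$ lies in $N_{\leq n-j}(\LL)$.
\end{proof}

\subsection{Massey products and additivity}
Let $\FFF$ be a prefactorization algebra. Fix $V\subseteq W$ in $\UU$ and a set
$I\subseteq\UU$ of subsets of $W\setminus V$. The products
$\FFF(\iota^W_{(U,V)})$ on $C_0$, extended by zero to $C_p$ for $p>0$, define a
cochain map
\begin{flalign}
\mu\,:\,N(\FFF)\otimes\FFF(V)\,\longrightarrow\,\FFF(W)\quad,
\end{flalign}
which satisfies $\mu(x\otimes 1)=\epsilon(x)$.
\begin{propo}\label{prop:criterion}
Suppose that $\ord(\FFF)>r\geq 1$. Then:
\begin{itemize}
\item[(a)] The differentials $d_2,\dots,d_{r+1}$ in the spectral sequence
\eqref{eqn:ss} of $N(\FFF)$ vanish.
\item[(b)] For every cocycle $x\in N_{\leq r}(\FFF)$ there is a cocycle
$x'\in N_{\leq 0}(\FFF)$ of the same degree such that
$\mu\big((x-x')\otimes b\big)$ is exact for all cocycles $b\in\FFF(V)$.
\end{itemize}
\end{propo}
\begin{proof}
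We first extend $N$ and $\mu$ to any $\PP_\infty$-algebra $(A,\alpha)$.
Restricting $\alpha$ to linear trees makes $A$ an $A_\infty$-module over the
poset $I$. Let $N(A)=\bigoplus_pC_p(I;A)[p]$ be its bar complex. The
differential is $\delta_0+\delta_1+\delta_2+\cdots$, where $\delta_k$ lowers $p$
by $k$. Here $\delta_0$ is the internal differential and $\delta_1$ is the
boundary map formed with $\alpha^{(1)}$. For $k\geq 2$, the map $\delta_k$
applies $\alpha^{(k)}$ to $U_0\subsetneq\cdots\subsetneq U_k$ and retains the
chain $U_k\subsetneq\cdots\subsetneq U_p$. An $\infty$-morphism
$\zeta:A\rightsquigarrow A'$ induces a filtered cochain map
$\zeta_N:N(A)\to N(A')$, which is $\zeta^{(0)}$ on the associated graded.

To a chain $\sigma=(U_0\subsetneq\cdots\subsetneq U_p)$ we associate the tree
\begin{flalign}
t_\sigma\,:=\,t\big(\iota^W_{(U_p,V)},\,\iota^{U_p}_{U_{p-1}},\,\dots,\,\iota^{U_1}_{U_0}\big)
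\end{flalign}
with $p+1$ vertices and two leaves, colored by $U_0$ and $V$. Contracting an
inner edge or cutting off a subtree gives another such tree or the trivial tree.
Hence
\begin{flalign}
A(W)\,\oplus\,\bigoplus_\sigma t_\sigma\otimes A(U_0)\otimes A(V)
\end{flalign}
is a subcomplex of $(\mathsf{B}\PP\circ A)(W)$ that is respected by
$\infty$-morphisms. It is the cone of a cochain map
$\mu_A:N(A)\otimes A(V)\to A(W)$ whose component at $\sigma$ is
$\pm\alpha^{(p+1)}(t_\sigma)$. For a strict algebra this is the map $\mu$. An
$\infty$-morphism acts by $\zeta^{(0)}$ on the subcomplex $A(W)$ and by
$\zeta_N\otimes\zeta^{(0)}$ on the quotient. Its remaining component is
therefore a homotopy
\begin{flalign}\label{eqn:homotopy}
\mu_{A'}\,(\zeta_N\otimes\zeta^{(0)})\,\simeq\,\zeta^{(0)}\,\mu_A\quad.
\end{flalign}

Now let $A=(\H\FFF,\beta)$ be a minimal model with
$\beta^{(2)}=\cdots=\beta^{(r+1)}=0$, and let $A'=\FFF$. The map $\zeta_N$ is an
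isomorphism on $E^1$-pages. The differential of $N(A)$ is
$\delta_1+\delta_{r+2}+\delta_{r+3}+\cdots$, which proves (a). For (b), note
that $\zeta_N$ is a quasi-isomorphism on $N_{\leq r}$. So $x$ is cohomologous to
$\zeta_N(y)$ for a cocycle $y=y_0+\cdots+y_r$ with $y_p\in C_p(I;A)$. The
element $y_0$ is itself a cocycle, and $\mu_A(y_p\otimes-)=0$ for
$1\leq p\leq r$. By \eqref{eqn:homotopy}, we may take $x'=\zeta_N(y_0)$.
\end{proof}

\subsection{Factorization envelopes}
As a first application, consider on $\bbR^k\times\bbC^n$ the complex
$\mathcal{A}$ of smooth forms in $\dd x_1,\dots,\dd x_k$ and
$\dd\overline{z}_1,\dots,\dd\overline{z}_n$, with differential
$\dd=\dd_{\mathrm{dR}}+\overline{\partial}$. The factorization envelope of a Lie
algebra $\g$ is
$\FFF=\big(\Sym(\g\otimes\mathcal{A}_\cc[1]),\dd+\dd_{\mathrm{CE}}\big)$. For
$k=0$ it is the higher Kac-Moody algebra at level zero. Non-formality in the
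topological case $n=0$ is due to \cite{BSV,ET}.
\begin{propo}
Let $\g$ be non-abelian and $\ell:=k+n\geq 2$. Then $\ord(\FFF)\leq\ell-1$, with
equality on convex opens.
\end{propo}
\begin{proof}
The complex $\mathcal{A}_\cc(U)$ is the Koszul complex of $\ell$ independent
linear forms in $R$. For convex $U$, its cohomology lies in degree $\ell$ by
Theorem \ref{theo:flat}. Filtering by polynomial degree, we find that
$\H\FFF(U)$ has as associated graded the symmetric algebra on
$\g\otimes\H^\ell\mathcal{A}_\cc(U)$, placed in degree $\ell-1>0$. There are no
further differentials, since they would raise the degree and lower the
polynomial degree. In particular $\H^0\FFF(U)=\bbC\,1$, and the lower bound
follows from Lemma \ref{lem:degrees}.

Let $W$ be the whole space, $V$ a ball, $I$ the set of balls in
$W\setminus\overline{V}$, and $\chi$ a test function equal to $1$ near
$\overline{V}$. Choose $X,Y\in\g$ with $[X,Y]\neq 0$. By
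Lemma \ref{lem:partition}, $X\otimes\dd\chi=\epsilon(x)$ for a cocycle
$x\in N_{\leq\ell-1}(\FFF)$ of degree $0$. If $\ord(\FFF)>\ell-1$, then by
Proposition \ref{prop:criterion}(b) the map $\mu(x\otimes-)$ is on cohomology a
scalar multiple of the extension map. The scalar is zero, because
$\mu(x\otimes 1)=X\otimes\dd\chi$ is exact. Now let
$\nu\in\mathcal{A}^\ell_\cc(V)$ have a coefficient function with integral $1$.
Applying the differential to $(X\otimes\chi)\,(Y\otimes\nu)$ shows that
$\mu\big(x\otimes(Y\otimes\nu)\big)$ is cohomologous to $\pm[X,Y]\otimes\nu$,
which is not exact. This is a contradiction.
\end{proof}


\section{\label{sec:free}Free field theories}

\subsection{Quantum observables}
A free theory on $M$ is given by a graded vector bundle of finite rank with a
square-zero differential operator $\dd$ of degree $1$, together with a pairing
$\langle-,-\rangle$ on the complexes $\LL(U)$ of compactly supported smooth
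sections. The pairing is the integral of a bidifferential operator, and it is
graded symmetric, of degree $1$ and closed. The last condition means
$\partial\langle-,-\rangle=0$, where for a bilinear form $\theta$ we write
\begin{flalign}
(\partial\theta)(a,b)\,:=\,\theta(\dd a,b)+(-1)^{|a|}\,\theta(a,\dd b)\quad.
\end{flalign}
The complex $\LL$ describes linear observables, graded by ghost number. Through
the pairing, fields correspond to sections of degree $-1$ and (higher) gauge
parameters to sections of degree $\leq-2$.
\sk

A graded symmetric form $\theta$ defines a second-order operator $\Delta_\theta$
on $\Sym\,\LL(U)$, which contracts one pair of factors in all possible ways.
Following \cite[Chapter 4]{CG1}, the quantum observables are
\begin{flalign}\label{eqn:freeobs}
\FFF(U)\,:=\,\big(\Sym\,\LL(U),\,\dd+\Delta_{\langle-,-\rangle}\big)\quad,
\end{flalign}
with structure maps given by extension by zero and multiplication. The operators
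$\Delta_\theta$ graded commute with each other, and for $\theta$ of degree $0$
one has
\begin{flalign}\label{eqn:conjugation}
e^{\Delta_\theta}\,\dd\,e^{-\Delta_\theta}\,=\,\dd+\Delta_{\partial\theta}\quad.
\end{flalign}
The next lemma is an algebraic version of the usual Wick expansion.
\begin{lem}\label{lem:Wick}
Suppose that the pairing vanishes on $\H\LL(W)$. Then
$\langle-,-\rangle=\partial P$ for a graded symmetric form $P$ of degree $0$ on
$\LL(W)$, and $e^{-\Delta_P}:\FFF(U)\to(\Sym\,\LL(U),\dd)$ is an isomorphism of
complexes, natural in $U\subseteq W$. Its constant and linear parts are cochain
maps $\phi:\FFF(U)\to\bbC$ and $\pi:\FFF(U)\to\LL(U)$ with $\phi(1)=1$,
$\pi|_{\LL}=\id$ and
\begin{flalign}\label{eqn:Wick}
\phi(y\,b)\,=\,-P(\pi y,b)\quad,
\end{flalign}
for all $y\in\FFF(W)$ and $b\in\LL(W)$.
\end{lem}
\begin{proof}
By the K\"unneth theorem, the pairing is a cochain map $\Sym^2\LL(W)\to\bbC[1]$
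that vanishes on cohomology. Over a field it is then null-homotopic, which gives
$P$. The isomorphism follows from \eqref{eqn:conjugation}. Finally,
$\phi(y\,b)$ is the sum over all complete contractions with $-P$, and performing
the contraction with $b$ last gives \eqref{eqn:Wick}.
\end{proof}

\subsection{Gauge theories on a manifold}
The BV complex of a Lagrangian is designed to have no cohomology in negative
degrees. Under this assumption there is a simple source of non-formality.
\begin{theo}\label{theo:manifold}
Suppose that $\H^{<0}\LL(U)=0$ for all $U\in\UU$.
\begin{itemize}
\item[(1)] If also $\H^{>0}\LL(U)=0$ for all $U\in\UU$, then $\FFF$ is formal.
\item[(2)] Let $V,W\in\UU$ be such that $\overline{V}$ is compact and contained
in $W$. If there are a smooth section $u$ over $W$ of degree $\leq-2$ with
$\dd u=0$ and a cocycle $b\in\LL(V)$ with $\langle u,b\rangle\neq 0$, then
$\FFF$ is not formal.
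\end{itemize}
\end{theo}
\begin{proof}
The pairing vanishes on cohomology for degree reasons. So
Lemma \ref{lem:Wick} gives $\H\FFF(U)\cong\Sym\,\H\LL(U)$, and (1) follows from
Lemma \ref{lem:degrees}.

For (2), let $I$ consist of all members of $\UU$ that lie in
$W\setminus\overline{V}$, and let $\chi\in C^\infty_\cc(W)$ be $1$ near
$\overline{V}$. By Lemma \ref{lem:partition}, $\dd(\chi u)=\epsilon(x)$ for a
cocycle $x\in N(\LL)\subseteq N(\FFF)$ of negative degree. The complex
$N_{\leq 0}(\FFF)$ has no cohomology in negative degrees. If $\FFF$ were formal,
then $\mu(x\otimes b)=\dd(\chi u)\,b$ would thus be exact by
Proposition \ref{prop:criterion}(b). However,
\begin{flalign}
\big(\dd+\Delta_{\langle-,-\rangle}\big)\big((\chi u)\,b\big)\,=\,\dd(\chi u)\,b+\langle u,b\rangle\,1\quad,
\end{flalign}
and $1$ is not exact because $\phi(1)=1$.
\end{proof}

The section $u$ in (2) is a \textit{reducibility parameter}, i.e.\ a (higher)
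gauge parameter that acts trivially.
\begin{ex}\label{ex:Maxwell}
For $1\leq p\leq m-1$, $p$-form Maxwell theory on an oriented pseudo-Riemannian
manifold is given by the complex
\begin{flalign}\label{eqn:Maxwell}
\Omega^0_\cc\xrightarrow{\ \dd\ }\cdots\xrightarrow{\ \dd\ }\Omega^p_\cc
\xrightarrow{\ \dd\ast\dd\ }\Omega^{m-p}_\cc\xrightarrow{\ \dd\ }\cdots
\xrightarrow{\ \dd\ }\Omega^m_\cc
\end{flalign}
in degrees $-p-1,\dots,p$, with pairing $\pm\int a\wedge b$. Suppose that $M$ is
Riemannian, or globally hyperbolic Lorentzian, or $\bbR^m$ with a constant
metric of any signature. If $A$ has compact support in a disk and
$\dd\ast\dd A=0$, then $\square\,\dd A=0$ and hence $\dd A=0$. This follows from
unique continuation, from uniqueness for the Cauchy problem, or from Fourier
transformation, respectively. By the Poincar\'e lemma with compact supports, the
cohomology of \eqref{eqn:Maxwell} on a disk therefore lies in degrees $0$ and
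$p$. Theorem \ref{theo:manifold}(2) applies to the constant function $u=1$. So
Maxwell theory is not formal on the disks of any such $M$.
\end{ex}

\subsection{Classification on $\bbR^m$}
We now consider constant coefficients and drop the assumption on negative
degrees.
\begin{defi}\label{def:free}
A \textit{translation invariant free BV theory} on $\bbR^m$ consists of a
bounded complex $K$ of finitely generated free $R$-modules and a $\bbC$-bilinear
form $\omega:K\times K\to R$ of degree $1$, subject to the following conditions:
\begin{itemize}
\item[(i)] $\omega(rk,l)=r\,\omega(k,l)$ and
$\omega(l,k)=(-1)^{|k||l|}\,\overline{\omega(k,l)}$, and $\partial\omega=0$.
\item[(ii)] \textit{Non-degeneracy:} $l\mapsto\omega(-,l)$ induces bijections
$\H^iK\to\H^{i+1}\Hom_R(K,R)$.
\item[(iii)] \textit{Properness:} The modules $\H^iK$ are torsion.
\end{itemize}
Its observables \eqref{eqn:freeobs} are formed from
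$\LL(U):=C^\infty_\cc(U)\otimes_RK$ and
$\langle f\otimes k,g\otimes l\rangle:=\int(\omega(k,l)f)\,g$.
\end{defi}
\begin{rem}
Properness only excludes theories with $\H\FFF=0$. Indeed, if it fails, then
(ii) over the fraction field of $R$ gives cocycles $k,l$ with
$\omega(k,l)\neq 0$. Every ball then supports cocycles $a,b\in\LL$ with
$\langle a,b\rangle=1$. Any cocycle $y\in\FFF(U)$ is the differential of
$a\,b\,y$, if the ball is chosen in $U$ and away from the support of $y$. Note
also that (iii) follows from (ii) whenever $\H^{<0}K=0$.
\end{rem}

Properness implies that $\omega(k,l)=0$ for all cocycles $k,l\in K$, because a
non-zero multiple of $k$ is exact. By Theorem \ref{theo:flat}, we have
\begin{flalign}\label{eqn:convexcohomology}
\H^i\LL(U)\,=\,C^\infty_\cc(U)\otimes_R\H^iK
\end{flalign}
for convex $U$. Hence Lemma \ref{lem:Wick} applies with $W=\bbR^m$.
\begin{theo}\label{theo:classification}
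Let $(K,\omega)$ be a translation invariant free BV theory on $\bbR^m$, and let
$\ell$ be the largest projective dimension of the $R$-modules $\H^iK$. The
following are equivalent:
\begin{itemize}
\item[(1)] $\FFF$ is formal.
\item[(2)] The first $m-1$ universal Massey products vanish, i.e.\
$\ord(\FFF)\geq m$.
\item[(3)] $\ell\leq 1$.
\end{itemize}
More precisely, if $\ell\geq 2$ then $\ord(\FFF)\leq\ell-1$.
\end{theo}

In particular, formality does not depend on the choice of $\UU$. To prepare for
the proof, let $V$ be a ball around the origin, put
$\Omega:=\bbR^m\setminus\overline{V}$, and let $I$ be the set of balls in
$\Omega$. Let $E:=\bbC[[x_1,\dots,x_m]]$, with $R$ acting by differentiation.
For $u\in\LL(\bbR^m)$ we denote by $\widehat{u}\in E\otimes_RK$ its Taylor
series at the origin. For every $R$-module $X$, the K\"unneth spectral sequence
$\Tor_j^R(X,\H^iK)\Rightarrow\H^{i-j}(X\otimes_RK)$ lies in the columns
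$0\leq j\leq\ell$. It therefore has an edge homomorphism
\begin{flalign}
e_X\,:\,\H^{i-\ell}(X\otimes_RK)\,\longrightarrow\,\Tor^R_\ell(X,\H^iK)\quad,
\end{flalign}
which is natural in $X$. If the spectral sequence is computed from a flat
resolution of $X$, then $e_X$ sends a cocycle of filtration $\leq\ell$ to its
leading term.
\begin{lem}\label{lem:Tor}
Suppose that $\H^iK$ has projective dimension $\ell\geq 2$. Then there is a
class $t\in\H_{\ell-1}(I;\H^i\LL)$ with the following property: If
$x\in N_{\leq\ell-1}(\LL)$ is a cocycle with leading term $t$ and
$\epsilon(x)=\dd u$ in $\LL(\bbR^m)$, then $\widehat{u}$ is a cocycle with
$e_E[\widehat{u}]\neq 0$.
\end{lem}
\begin{proof}
Let $X:=C^\infty_\cc(\bbR^m)/C^\infty_\cc(\Omega)$. By Lemma \ref{lem:partition}
and Theorem \ref{theo:flat}, the modules $X_0:=C^\infty_\cc(\bbR^m)$ and
$X_{p+1}:=C_p(I;C^\infty_\cc)$ form a flat resolution of $X$. Using
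\eqref{eqn:convexcohomology} and $\ell\geq 2$, we obtain
\begin{flalign}
\H_{\ell-1}(I;\H^i\LL)\,=\,\Tor^R_\ell(X,\H^iK)\quad.
\end{flalign}

There is a maximal ideal $\mathfrak{m}\subset R$ with
$\Tor^R_\ell(R/\mathfrak{m},\H^iK)\neq 0$. The module $R/\mathfrak{m}$ is
isomorphic to the line spanned by an exponential $e^{\xi\cdot x}$ with
$\xi\in\bbC^m$. Multiplying by a test function that is $1$ near $\overline{V}$
defines an $R$-linear map $R/\mathfrak{m}\to X$. Its composite with the Taylor
map $X\to E$ is injective. The functor $\Tor^R_\ell(-,\H^iK)$ preserves
injections, because $\Tor_{\ell+1}^R(-,\H^iK)=0$. So there is a class
$t\in\Tor^R_\ell(X,\H^iK)$ with non-zero image in $\Tor^R_\ell(E,\H^iK)$.

The total complex of $X_\bullet\otimes_RK$ is the cone of
$\epsilon:N(\LL)\to\LL(\bbR^m)$. Elements $x$ and $u$ as in the statement form a
cocycle of filtration $\leq\ell$ in this cone, which represents
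$[u]\in\H(X\otimes_RK)$. Hence $e_X[u]=\pm t$, and the claim follows from
naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:classification}]
Clearly (1) implies (2). Since $\ell\leq m$ by Hilbert's syzygy theorem, the
bound on the Massey order shows that (2) implies (3).
\sk

\noindent\textit{\underline{The bound on the Massey order:}} Suppose that
$\ell\geq 2$ and $\ord(\FFF)>\ell-1$. Take $t$ as in Lemma \ref{lem:Tor}. By
Proposition \ref{prop:criterion}(a), its image in $\H_{\ell-1}(I;\H^i\FFF)$ is
the leading term of a cocycle $y\in N_{\leq\ell-1}(\FFF)$. Subtracting a cocycle
in $N_{\leq 0}(\FFF)$ does not change this leading term. By
Proposition \ref{prop:criterion}(b), we may thus assume that
\begin{flalign}\label{eqn:annihilates}
\epsilon(y)\,b\ \text{ is exact in $\FFF(\bbR^m)$ for all cocycles $b\in\FFF(V)$}\quad.
\end{flalign}
Let $x:=\pi y\in N_{\leq\ell-1}(\LL)$, with $\pi$ from Lemma \ref{lem:Wick}.
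This cocycle has leading term $t$. Taking $b=1$ in \eqref{eqn:annihilates} and
applying $\pi$ gives $\epsilon(x)=\dd u$ for some $u\in\LL(\bbR^m)$. For a
cocycle $b\in\LL(V)$, applying $\phi$ and using \eqref{eqn:Wick} gives
\begin{flalign}
0\,=\,P(\dd u,b)\,=\,\langle u,b\rangle\quad.
\end{flalign}
Write $u=\sum_au_a\otimes k_a$ and take $b=g\otimes l$, where $l\in K$ is a
cocycle and $g\in C^\infty_\cc(V)$ is arbitrary. We find that the function
$\sum_a\omega(k_a,l)\,u_a$ vanishes on $V$.

The pairing $(f,r)\mapsto(rf)(0)$ identifies $E$ with the $\bbC$-linear dual of
$R$, and hence $E\otimes_RK$ with the $\bbC$-linear dual of $\Hom_R(K,R)$. By
non-degeneracy, the pairing $(f\otimes k,l)\mapsto(\omega(k,l)f)(0)$ then
identifies $\H(E\otimes_RK)$ with the $\bbC$-linear dual of $\H K$. We have just
shown that $\widehat{u}$ pairs to zero with all cocycles $l$. So
$[\widehat{u}]=0$, in contradiction to Lemma \ref{lem:Tor}.
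\sk

\noindent\textit{\underline{(3) implies (1):}} By the Quillen-Suslin theorem
there are finite free resolutions $0\to B^{i-1}\to A^i\to\H^iK\to 0$. Lifting
generators and relations defines a quasi-isomorphism, hence a homotopy
equivalence, from $A\oplus B$ to $K$. Pulling back $\omega$ along it gives a
quasi-isomorphism of the algebras \eqref{eqn:freeobs}, as one sees by filtering
by polynomial degree. So we may assume that $K=A\oplus B$, where $\dd A=0$ and
$\dd:B\to A$ is injective with torsion cokernel. Since $\omega$ vanishes on
pairs of cocycles, we have $\omega=\omega_0+\omega_1$, with $\omega_0$ pairing
$A$ with $B$ and $\omega_1$ pairing $B$ with $B$. Both forms are closed.

We now remove $\omega_1$. By non-degeneracy, $a\mapsto\omega(-,a)$ maps $A$ onto
the quotient of $\Hom_R(B,R)$ by $\dd^\ast\Hom_R(A,R)$. Working on a homogeneous
basis of $B$, we find an $R$-linear map $\eta:B\to A$ and a sesquilinear form
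$\theta:A\times B\to R$, both of degree $0$, such that
\begin{flalign}\label{eqn:half}
\tfrac{1}{2}\,\omega(b,b')+\omega(b,\eta b')\,=\,\theta(\dd b,b')\quad,
\end{flalign}
for all $b,b'\in B$. Extend $\eta$ by zero on $A$. Extend $\theta$ to $K$ so
that it has the symmetry of Definition \ref{def:free}(i) and vanishes on
$A\times A$ and $B\times B$. Then $\id+\eta$ is an automorphism of the complex
$K$. Adding \eqref{eqn:half} to its transpose gives
\begin{flalign}
(\id+\eta)^\ast\omega\,=\,\omega_0+\partial\theta
\end{flalign}
on $B\times B$, and on the other summands both sides equal $\omega_0$. The form
on $\LL$ defined by $\theta$ vanishes on sections with disjoint supports, so
$e^{\Delta_\theta}$ commutes with all structure maps. By
\eqref{eqn:conjugation}, $\FFF$ is isomorphic to the prefactorization algebra
$\FFF_0$ of $(K,\omega_0)$.

Grade $\FFF_0$ by the number of factors from $B$. The structure maps respect
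this grading, and both $\dd$ and $\Delta_{\omega_0}$ lower it by exactly one.
There is a map $h:A\to B$ with $h\,\dd=r\,\id_B$ for some $0\neq r\in R$. Hence
$\dd$ is injective on $C^\infty_\cc(U)\otimes_RB$ for \textit{every} open $U$.
Filtering by polynomial degree, we conclude that $\H\FFF_0(U)$ lies in
$B$-degree $0$. The map $\FFF_0\to\H\FFF_0$ that kills positive $B$-degrees and
takes classes in $B$-degree $0$ is therefore a quasi-isomorphism of
prefactorization algebras.
\end{proof}

\begin{cor}\label{cor:Lagrangian}
Suppose that $\H^{<0}K=0$. Then $\FFF$ is formal if and only if $\H^{>0}K=0$.
\end{cor}
\begin{proof}
If $\ell\leq 1$, then $K$ is homotopy equivalent to $A\oplus B$ as above, so
non-degeneracy gives bijections $\H^iK\cong\Ext^1_R(\H^{-i}K,R)$. These groups
vanish for $i>0$. Conversely, if $\H K=\H^0K$, then
$\Ext^j_R(\H^0K,R)\cong\H^{j-1}K=0$ for $j\geq 2$, which implies $\ell\leq 1$.
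\end{proof}

As the proof of the theorem shows, $\H^{>0}K$ is dual to
$\H^{\leq-2}(E\otimes_RK)$, the space of formal reducibility parameters modulo
trivial ones. In this sense, a Lagrangian theory is formal precisely when its
gauge transformations act freely, as they do in Stueckelberg theories.

\subsection{The first non-vanishing Massey product}
The bound in Theorem \ref{theo:classification} is sharp in general, but for the
familiar gauge theories a Massey product appears much earlier.
\begin{theo}\label{theo:orders}
On $\bbR^m$ the following holds.
\begin{itemize}
\item[(1)] Let $K$ be the sum of a Koszul complex on $\ell\geq 2$ independent
linear forms, placed in degrees $-\ell,\dots,0$, and of its shifted dual, with
the canonical pairing. Then $\ord(\FFF)=\ell-1$ on convex opens. This includes
the $\beta\gamma$-systems on $\bbR^k\times\bbC^n$ with $k+n=\ell$.
\item[(2)] For $p$-form Maxwell theory in any signature, with
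$1\leq p\leq m-1$, one has $\ord(\FFF)=p$ on disks and on convex opens.
\item[(3)] Let $m\geq 4$. If $K$ lies in degrees $-2,\dots,1$, if $\H^{<0}K=0$,
and if $\H^1K$ is non-zero and finite-dimensional, then $\ord(\FFF)=1$.
\end{itemize}
\end{theo}
\begin{proof}
The lower bounds follow from Lemmas \ref{lem:degrees} and \ref{lem:Wick}, since
$\H\LL$ lies in degrees $0,\ell-1$ in case (1) and in degrees $0,p$ in case (2).
Theorem \ref{theo:classification} gives the upper bound in (1), and in (2) for
$p=m-1$.

We treat the remaining cases together, setting $p=1$ in (3). Then $p\leq m-2$,
the cohomology of $K$ lies in degrees $0$ and $p$, and $\H^pK$ is non-zero and
finite-dimensional, so that $\ell=m$. (For Maxwell theory this follows as in
Example \ref{ex:Maxwell}, using exactness of the Koszul complex.) The precosheaf
$\LL$ is a retract of $\FFF$. By Proposition \ref{prop:criterion}(a), it
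suffices to show that $d_{p+1}\neq 0$ in the spectral sequence of $N(\LL)$.

This is the only possible differential. If it vanished, the class $t$ from
Lemma \ref{lem:Tor} would be the leading term of a cocycle $x$ of degree
$p-m+1<0$. Then $\epsilon(x)$ would be exact, and so $e_E$ would be non-zero on
$\H^{p-m}(E\otimes_RK)$. In case (3) this is impossible since $K^{1-m}=0$. In
case (2), consider the map from $K$ to the de Rham complex shifted by $m-p$ that
is the identity in degrees $\geq 0$, $\ast\dd$ in degree $-1$, and zero in
degrees $\leq-2$. It is a cochain map, an isomorphism on $\H^p$, and zero in
degree $p-m$. Naturality of the edge homomorphism in $K$ gives $e_E=0$, which is
again a contradiction.
\end{proof}

\begin{rem}
Item (3) covers linearized gravity on flat space. Here $\H^1K$ is dual to the
space of Killing vectors, and $\H^{<0}K=0$ follows from the wave equation for
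the linearized curvature and exactness of the Calabi complex \cite{Khavkine}.

The proof that $d_{p+1}\neq 0$ uses only inclusions of balls. Double cones in
Minkowski space are balls for the norm $|t|+|\vec{x}|$, and symmetrization
identifies the CCR algebra of $\LL(U)$ naturally with $\Sym\,\LL(U)$ as a
complex. It follows that the net of dg-algebras for linear Yang-Mills theory
constructed in \cite{BBS} is not formal on Minkowski space of dimension
$m\geq 3$.
\end{rem}


\section{\label{sec:YM}Yang-Mills theory}
In this section $\bbR^m$, with $m\geq 2$, carries a constant diagonal metric of
any signature, and $\g\neq 0$ is a complex semisimple Lie algebra with a
non-degenerate invariant form $\kappa$.

\subsection{Classical observables}
The BV fields of Yang-Mills theory are the ghost $c$, the connection $A$ and
their antifields. As in \cite{CG2}, the perturbative classical observables form
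the precosheaf of commutative dg-algebras $\YY(U)=\prod_{n\geq 0}\YY_n(U)$ with
\begin{flalign}\label{eqn:Yn}
\YY_n(U)\,=\,\Big(\mathcal{E}'(U^n)\otimes_{R^{\otimes n}}(\g^\ast\otimes K)^{\otimes n}\Big)_{\Sigma_n}\quad,
\end{flalign}
where $K$ is the Maxwell complex for $p=1$. Multiplication makes $\YY$ a
prefactorization algebra. The BV differential is a derivation $s=s_0+s_1+s_2$,
where $s_j$ raises $n$ by $j$ and $s_0$ is induced by the differential of $K$.
Evaluating the ghost at a point $x_0\in U$ gives elements $c^a\in\YY_1(U)$,
which generate a copy of the Chevalley-Eilenberg algebra $C^\bullet(\g)$.
\begin{lem}\label{lem:YMcohomology}
For convex $U$, multiplication induces an isomorphism
$\H^\bullet(\g)\otimes\H^0\YY(U)\cong\H^\bullet\YY(U)$. In particular,
$\H^{<0}\YY(U)=0$ and $\H^1\YY(U)=0$.
\end{lem}
\begin{proof}
Let $\iota_a$ be the derivatives along a basis of constant ghosts, so that
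$\iota_ac^b=\delta_a^b$. The commutators $[s,\iota_a]$ generate the global
action of $\g$. Hence $\YY(U)=C^\bullet(\g;Z)$ is the Chevalley-Eilenberg
complex of the dg-module $Z:=\bigcap_a\ker\iota_a$. The differential of $Z$ is
$s_0$ plus terms that raise the polynomial degree.

By Theorem \ref{theo:flat} for $U^n$, the $s_0$-cohomology of \eqref{eqn:Yn} is
obtained by replacing $K$ with $\H K=\H^0K\oplus\bbC[-1]$. By Taylor's formula,
each element of $\mathcal{E}'(U\times U^{n-1})$ lies in
$\delta_{x_0}\otimes\mathcal{E}'(U^{n-1})$ modulo derivatives in the first
variable. So the $s_0$-cohomology of $\YY(U)$ is generated by its degree $0$
part as a module over $\Lambda[c^a]$. It also equals
$\Lambda[c^a]\otimes\H(Z,s_0)$. Therefore $\H(Z,s_0)$ lies in degree $0$. By
completeness of the polynomial filtration, the same holds for $\H Z$.

In each polynomial degree, $\g$ acts through a finite-dimensional tensor factor.
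Thus the complex $Z$ splits as $Z^\g\oplus Z'$, with the Casimir operator
invertible on $Z'$. This operator is null-homotopic on $C^\bullet(\g;Z')$, so
that complex is acyclic. It follows that $C^\bullet(\g)\otimes Z^\g\to\YY(U)$ is
a quasi-isomorphism. Finally, $\H^1(\g)=0$.
\end{proof}

For an invariant polynomial $f$ of degree $k$ on $\g$, let $\mathrm{CS}_f$ be
its Chern-Simons form evaluated on $A+c$. With the usual sign conventions, it
satisfies the descent equation $(\dd+s)\,\mathrm{CS}_f=f(F_A)$, see \cite{BBH}.
A compactly supported $(m-j)$-form $\alpha$ defines an observable
$\cs_f(\alpha):=\pm\int\alpha\wedge\mathrm{CS}_f$ of degree $2k-1-j$. We choose
the signs so that
\begin{flalign}\label{eqn:descent}
s\,\cs_f(\alpha)\,=\,\cs_f(\dd\alpha)\pm\int\alpha\wedge f(F_A)\quad.
\end{flalign}
For $m\geq 4$, let $\Theta(U)$ be the complex
$\Omega_\cc^{m-3}(U)\to\cdots\to\Omega_\cc^m(U)$ in degrees $0,\dots,3$. For
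$f=\kappa$ the last term in \eqref{eqn:descent} vanishes on $\Theta$, so we
obtain a morphism of precosheaves $\cs_\kappa:\Theta\to\YY$.
\begin{defi}
A precosheaf $\GGG$ on $\bbR^m$, with $m\geq 4$, \textit{contains Yang-Mills
theory} if $\cs_\kappa$ factors into morphisms of precosheaves
$\Theta\to\GGG\to\YY$.
\end{defi}
\begin{ex}\label{ex:matter}
Couple Yang-Mills theory to matter fields, auxiliary fields or gauge fields for
a further Lie algebra, without changing $sA$ and $sc$. Assume that the new terms
of the BV action are at least quadratic in the new fields, ghosts and
antifields. Then the classical observables $\GGG$ contain Yang-Mills theory. The
map $\Theta\to\GGG$ is defined by the same formula as $\cs_\kappa$, and
$\GGG\to\YY$ sets the new variables to zero. This applies to QCD, and to the
Standard Model with $\g$ the color algebra.
\end{ex}

\subsection{The instanton density}
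Let $m\geq 4$ and write $x=(x',x'')\in\bbR^4\times\bbR^{m-4}$. All distances in
this subsection are Euclidean. Let $\Omega$ be the $\delta$-neighborhood of the
$3$-sphere $S:=\{|x'|=1,\ x''=0\}$, and let $I$ be the set of balls in $\Omega$
of diameter less than $\delta$. Choose a test function $\chi\geq 0$ on $\bbR^4$
that is $1$ for $|x'|\leq 1$ and supported in $|x'|<1+\delta/2$. Choose also a
top form $\nu$ on $\bbR^{m-4}$ with integral $1$ and support in
$|x''|<\delta/2$, where $\nu=1$ if $m=4$. Then $\rho:=\chi\,\nu$ is a compactly
supported $(m-4)$-form, and $\dd\rho$ is supported in $\Omega$. We consider the
gauge invariant observable
\begin{flalign}
q\,:=\,\int\rho\wedge\kappa(F_A\wedge F_A)\,=\,\pm\,\cs_\kappa(\dd\rho)\,\in\,\YY(\bbR^m)\quad.
\end{flalign}
\begin{propo}\label{prop:instanton}
For sufficiently small $\delta$, the cocycle $q$ is not cohomologous in
$\YY(\bbR^m)$ to a finite sum of cocycles $a_j\in\YY(U_j)$ with $U_j\in I$.
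\end{propo}
\begin{proof}
Suppose that $q=\sum_ja_j+s\,b$. Projecting onto $\g$-invariants, we may assume
that all terms are invariant. They then have no linear part, since
$(\g^\ast)^\g=0$. The quadratic parts therefore satisfy
\begin{flalign}\label{eqn:quadratic}
q^{[2]}\,=\,\sum_ja_j^{[2]}+s_0\,b^{[2]}\quad,\qquad s_0\,a_j^{[2]}\,=\,0\quad.
\end{flalign}
Quadratic observables are compactly supported distributions on
$\bbR^m\times\bbR^m$. We will evaluate \eqref{eqn:quadratic} on a family of
complex bi-solutions of Maxwell's equations.

The complex span of $\dd x_1,\dots,\dd x_4$ is the direct sum of two totally
null planes. Choose complex linear functions $z=(z_1,z_2)$ and $w=(w_1,w_2)$ of
$x'$ whose differentials span these planes. For an entire function $g(z)$, the
form $g\,\dd z_2$ is coclosed and annihilated by $\square$, so it solves
Maxwell's equations. The same holds with $w$ in place of $z$. Fix $X\in\g$ with
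$\kappa(X,X)\neq 0$. For an entire function $g$ on $\bbC^4$, put
\begin{flalign}
G_g(x,y)\,:=\,g\big(z(x),w(y)\big)\ (X\,\dd z_2)(x)\otimes(X\,\dd w_2)(y)\quad.
\end{flalign}
This solves Maxwell's equations in each variable, so $s_0\,b^{[2]}$ vanishes on
$G_g$.

We claim that the value of an $s_0$-closed quadratic observable on $G_g$ depends
only on $h:=\partial_{z_1}\partial_{w_1}g$. Indeed, if $g$ is independent of
$z_1$, we may write $g=\partial_{z_2}\gamma(z_2,w)$. Then $G_g$ is the exterior
derivative in $x$ of $\gamma\,X\otimes(X\,\dd w_2)$, which is a ghost in $x$ and
a solution in $y$. So $s_0$-closed observables vanish on $G_g$. The same holds
if $g$ is independent of $w_1$, and every $g$ with $h=0$ is a sum of two such
functions.

Let $Q$ be the quadratic polynomial on $\bbC^4$ with $Q(z(x),w(x))=|x'|^2$. For
$\lambda\geq 1$, choose $g$ with $h=e^{-\lambda Q}$. Since
$q^{[2]}=\int\rho\wedge\kappa(\dd A\wedge\dd A)$, there is a constant $C\neq 0$
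such that
\begin{flalign}\label{eqn:power}
q^{[2]}(G_g)\,=\,C\int_{\bbR^4}\chi(x')\,e^{-\lambda|x'|^2}\,\dd^4x'
\,\sim\,C\,\pi^2\,\lambda^{-2}\qquad(\lambda\to\infty)\quad.
\end{flalign}

By compactness, there is an $r>0$ such that $\mathrm{Re}\,Q\geq\frac{1}{2}$ on
the polydisk of radius $r$ around $(z(v),w(v))$, for all $v\in S$. We take
$\delta$ so small that $(z(x),w(y))$ lies in the concentric polydisk of radius
$r/2$ whenever $x$ and $y$ are within $2\delta$ of $v$. This choice depends only
on $z$ and $w$. Each $U_j$ lies within $2\delta$ of a point $v_j\in S$. By the
claim, we may compute $a_j^{[2]}(G_g)$ with $g$ replaced by
\begin{flalign}
g_j(z,w)\,:=\,\int_{z_1(v_j)}^{z_1}\int_{w_1(v_j)}^{w_1}
e^{-\lambda Q(\sigma,z_2,\tau,w_2)}\,\dd\tau\,\dd\sigma\quad.
\end{flalign}
On the polydisk of radius $r$ we have $|g_j|\leq r^2\,e^{-\lambda/2}$. By
Cauchy's estimates, every derivative of $G_{g_j}$ is $O(e^{-\lambda/2})$ on
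$U_j\times U_j$. A compactly supported distribution has finite order, so
$a_j^{[2]}(G_g)=O(e^{-\lambda/2})$. This contradicts \eqref{eqn:quadratic} and
\eqref{eqn:power}.
\end{proof}

\subsection{Non-formality of the classical and quantum theory}
By a \textit{quantization} of a precosheaf $\GGG$ we mean any precosheaf
$\GGG^\hbar$ of complexes of $\hbar$-torsion-free $\bbC[[\hbar]]$-modules such
that $\GGG^\hbar/\hbar$ is quasi-isomorphic to $\GGG$. The quantum observables
of \cite{CG2} have this property.
\begin{theo}\label{theo:YM}
Yang-Mills theory on $\bbR^m$ has the following properties.
\begin{itemize}
\item[(1)] Let $m\geq 4$. Every prefactorization algebra $\GGG$ that contains
Yang-Mills theory satisfies $\ord(\GGG)\leq 3$. In particular, $\YY$ is not
formal. For $\g=\mathfrak{sl}_2$ one has $\ord(\YY)=3$ on convex opens.
\item[(2)] Let $m\geq 4$, and let $\GGG^\hbar$ be a quantization of a precosheaf
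that contains Yang-Mills theory. Then no zig-zag of $\bbC[[\hbar]]$-linear
quasi-isomorphisms of precosheaves connects $\GGG^\hbar$ to $\H\GGG^\hbar$. In
particular, no prefactorization algebra structure on $\GGG^\hbar$ is formal over
$\bbC[[\hbar]]$.
\item[(3)] For $m\leq 3$, the prefactorization algebra $\YY$ is formal on convex
opens.
\end{itemize}
\end{theo}
\begin{proof}
Let $m\geq 4$ and take $I$ as in Proposition \ref{prop:instanton}. For a
precosheaf $\GGG$, define
\begin{flalign}
\Phi_p(\GGG)\,:=\,\epsilon\big(\H^0N_{\leq p}(\GGG)\big)\,\subseteq\,\H^0\GGG(\bbR^m)\quad.
\end{flalign}
This increasing sequence of subspaces is functorial and invariant under
quasi-isomorphisms. Proposition \ref{prop:instanton} says that
$[q]\notin\Phi_0(\YY)$. By Lemma \ref{lem:YMcohomology}, $\H^1\YY$ vanishes on
$I$, so the $C_1$-component of a degree $0$ cocycle in $N_{\leq 1}(\YY)$ can be
removed by a coboundary. Thus $\Phi_1(\YY)=\Phi_0(\YY)$. On the other hand,
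$[\dd\rho]\in\Phi_3(\Theta)$ by Lemma \ref{lem:partition}. If $\GGG$ contains
Yang-Mills theory, then the image of $[\dd\rho]$ in $\Phi_3(\GGG)$ maps to
$\pm[q]\notin\Phi_1(\YY)$. We conclude that
\begin{flalign}\label{eqn:gap}
\Phi_3(\GGG)\,\neq\,\Phi_1(\GGG)\quad.
\end{flalign}

\noindent\textit{\underline{Item (1):}} Suppose that $\ord(\GGG)>3$. Apply
Proposition \ref{prop:criterion}(b) with $W=\bbR^m$, a ball $V$ disjoint from
$\Omega$, and $b=1$. This gives $\Phi_3(\GGG)=\Phi_0(\GGG)$, contradicting
\eqref{eqn:gap}. For $\g=\mathfrak{sl}_2$, the cohomology of $\YY$ on convex
opens lies in degrees $0$ and $3$, so Lemma \ref{lem:degrees} gives equality.
\sk

\noindent\textit{\underline{Item (2):}} Suppose that such a zig-zag exists.
Since $\GGG^\hbar$ has no $\hbar$-torsion, $\GGG$ is quasi-isomorphic to the
cone of $\hbar$ on $\GGG^\hbar$, and hence to the cone of $\hbar$ on
$\H\GGG^\hbar$. The latter is a direct sum of precosheaves $\GGG_i$, with
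$\GGG_i$ concentrated in degrees $i-1$ and $i$. An element of degree $0$ in
$N(\GGG_i)$ has components only in $C_{i-1}$ and $C_i$. So it lies in
$N_{\leq 1}$ if $i\leq 1$, and it is annihilated by $\epsilon$ if $i\geq 2$.
Thus $\Phi_3(\GGG)=\Phi_1(\GGG)$, contradicting \eqref{eqn:gap}.
\sk

\noindent\textit{\underline{Item (3):}} Let $f_1,\dots,f_r$ be free homogeneous
generators of the invariant polynomials on $\g$, of degrees $k_i\geq 2$. Their
transgressions $y_i$ freely generate $\H^\bullet(\g)=\Lambda[y_1,\dots,y_r]$,
see \cite{GHV}. Let $\mathfrak{S}(U)$ be the symmetric algebra on $r$ copies of
$\Omega^\bullet_\cc(U)$, with the top forms of the $i$-th copy in degree
$2k_i-1$. For $m\leq 3$ we have $f_i(F_A)=0$. By \eqref{eqn:descent}, the maps
$\cs_{f_i}$ then define a morphism $\mathfrak{S}\to\YY$ of precosheaves of
commutative dg-algebras.

For convex $U$, integration is a quasi-isomorphism
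$\mathfrak{S}(U)\to\Lambda[y_1,\dots,y_r]$. A top form $\alpha$ with integral
$1$ differs from $\delta_{x_0}$ by the differential of a compactly supported
current in $U$. Since \eqref{eqn:descent} also holds for currents,
$\cs_{f_i}(\alpha)$ is cohomologous to the $0$-form part of
$\pm\mathrm{CS}_{f_i}$ at $x_0$, which represents $\pm y_i$. By
Lemma \ref{lem:YMcohomology}, both maps in
\begin{flalign}
\YY\ \longleftarrow\ \mathfrak{S}\otimes\tau_{\leq 0}\YY\ \longrightarrow\ \Lambda[y_1,\dots,y_r]\otimes\H^0\YY
\end{flalign}
are therefore quasi-isomorphisms on convex opens, where $\tau_{\leq 0}$ is the
canonical truncation. They are morphisms of precosheaves of commutative
dg-algebras, hence of prefactorization algebras, and the right-hand side has
zero differential.
\end{proof}

\begin{rem}
Perturbative quantizations on Euclidean $\bbR^4$ were constructed in
\cite[Chapter 6]{Costello} for pure Yang-Mills theory and in \cite{EWY} with
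matter. These works use the first-order formalism, which is classically
equivalent to the second-order theory together with a decoupled auxiliary field.
By Example \ref{ex:matter}, Theorem \ref{theo:YM}(2) applies to their quantum
observables. Its proof uses neither the quantum cohomology nor the
renormalization scheme.
\end{rem}


\begin{thebibliography}{CHMP21}

\bibitem[BBH00]{BBH} G.~Barnich, F.~Brandt and M.~Henneaux,
``Local BRST cohomology in gauge theories,''
Phys.\ Rept.\ \textbf{338} (2000).

\bibitem[BBS20]{BBS} M.~Benini, S.~Bruinsma and A.~Schenkel,
``Linear Yang-Mills theory as a homotopy AQFT,''
Commun.\ Math.\ Phys.\ \textbf{378} (2020) [arXiv:1906.00999].

\bibitem[BSV24]{BSV} S.~Bruinsma, A.~Schenkel and B.~Vicedo,
``Universal first-order Massey product of a prefactorization algebra,''
Commun.\ Math.\ Phys.\ \textbf{405}, 206 (2024) [arXiv:2307.04856].

\bibitem[CHMP21]{CHMP} H.~Casini, M.~Huerta, J.~M.~Mag\'an and D.~Pontello,
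``Entropic order parameters for the phases of QFT,''
JHEP (2021) [arXiv:2008.11748].

\bibitem[Cos11]{Costello} K.~Costello,
\textit{Renormalization and effective field theory},
American Mathematical Society (2011).

\bibitem[CG17]{CG1} K.~Costello and O.~Gwilliam,
\textit{Factorization algebras in quantum field theory, Volume 1},
Cambridge University Press (2017).

\bibitem[CG21]{CG2} K.~Costello and O.~Gwilliam,
\textit{Factorization algebras in quantum field theory, Volume 2},
Cambridge University Press (2021).

\bibitem[Dim12]{Dimitrova} B.~Dimitrova,
\textit{Obstruction theory for operadic algebras},
PhD thesis, Universit\"at Bonn (2012).

\bibitem[EWY18]{EWY} C.~Elliott, B.~Williams and P.~Yoo,
``Asymptotic freedom in the BV formalism,''
J.\ Geom.\ Phys.\ \textbf{123} (2018) [arXiv:1702.05973].

\bibitem[Emp24]{Emprin} C.~Emprin,
``Kaledin classes and formality criteria,'' preprint (2024).

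\bibitem[ET26]{ET} C.~Emprin and A.~Takeda,
``Non-formality of prefactorization algebras,'' arXiv:2611.33125.

\bibitem[GHV76]{GHV} W.~Greub, S.~Halperin and R.~Vanstone,
\textit{Connections, curvature, and cohomology, Volume III},
Academic Press (1976).

\bibitem[Gwi25]{Gwilliam} O.~Gwilliam,
``Remarks on the locality of generalized global symmetries,'' arXiv:2504.05626.

\bibitem[Kha17]{Khavkine} I.~Khavkine,
``The Calabi complex and Killing sheaf cohomology,''
J.\ Geom.\ Phys.\ \textbf{113} (2017).

\bibitem[LV12]{LV} J.-L.~Loday and B.~Vallette,
\textit{Algebraic operads}, Springer (2012).

\bibitem[Mal63]{Malgrange} B.~Malgrange,
``Syst\`emes diff\'erentiels \`a coefficients constants,''
S\'eminaire Bourbaki 1962/63, expos\'e 246, 79--89.

\bibitem[Mur23]{Muro} F.~Muro,
``Massey products for algebras over operads,''
Comm.\ Algebra \textbf{51} (2023).

\bibitem[Pal70]{Palamodov} V.~P.~Palamodov,
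\textit{Linear differential operators with constant coefficients},
Springer (1970).

\bibitem[Rob78]{Roberts} J.~E.~Roberts,
``A survey of local cohomology,'' in
\textit{Mathematical problems in theoretical physics},
Lecture Notes in Physics \textbf{80}, Springer (1978).

\end{thebibliography}

\end{document}
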